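# A short proof of the classification of positive solutions of the Caffarelli–Kohn–Nirenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciraolo and Polvara classified the positive solutions of the Caffarelli–Kohn–Nirenberg equation without assuming finite energy, when the intrinsic dimension $n$ is at most $5$ and a curvature condition holds. We give a short proof that needs no growth estimates at infinity. One reflection shows that every solution is invariant under an inversion, so infinity is a copy of the origin. Obata's identity then finishes the proof. The argument works for every $n$ and in convex cones. One more inequality extends it to the whole Felli–Schneider symmetry range.

## 1. Introduction

Let $d\ge2$, $a<a_c:=\frac{d-2}2$ and $a\le b<a+1$, with $a<b$ if $d=2$. Put
$$
n=\frac d{1+a-b},\qquad m=\frac{n-2}2,\qquad p=\frac{2n}{n-2},\qquad \alpha=\frac{a_c-a}{m}.
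$$
The numbers $n,p,\alpha$ are those of [CP]. We have $n\ge d$ and $n>2$. Also, $(n,\alpha)=(d,1)$ exactly when $a=b=0$.

As in [CP], let $\Sigma$ be either $\mathbb R^d$ or a convex cone spanned by a smooth domain $A\subset\mathbb S^{d-1}$. In the first case $A=\mathbb S^{d-1}$ and all boundary conditions below are void. We consider weak solutions of
$$
\operatorname{div}(|x|^{-2a}\nabla u)+|x|^{-bp}u^{p-1}=0\ \text{ in }\Sigma,\qquad \partial_\nu u=0\ \text{ on }\partial\Sigma, \tag{1}
$$
in the class $\mathcal D^{a,b}_{\rm loc}$. This means that $|x|^{-b}u\in L^p$ and $|x|^{-a}\nabla u\in L^2$ on bounded subsets of $\Sigma$.

**Theorem.** *Assume*
$$
\alpha^2\le\frac{d-1}{n-1}. \tag{FS}
$$
*Then every positive solution $u\in\mathcal D^{a,b}_{\rm loc}$ of (1) has the form*
$$
u(x)=\left(\frac{\alpha\sqrt{n(n-2)}\,\lambda}{1+\lambda^2|x-x_0|^{2\alpha}}\right)^{\frac{n-2}2},\qquad\lambda>0.
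$$
*Here $x_0=0$ unless $a=b=0$. In that case $x_0$ is a vertex of $\Sigma$, that is, $\mathbb Rx_0\subset\overline\Sigma$.*

### Previous results

In $\mathbb R^d$, the case $a=b=0$ is due to Caffarelli, Gidas and Spruck [CGS]. Chou and Chu [CC] treated $a\ge0$ by moving planes. For $n>d$, Dolbeault, Esteban and Loss [DEL] classified the finite-energy solutions under (FS), and Felli and Schneider [FS] found nonradial solutions whenever (FS) fails.

The main result of Ciraolo and Polvara [CP, Theorems 1.1 and 1.2] is the Theorem under the stronger hypotheses $\frac52<n\le5$ and
$$
\alpha^2\le\frac{d-2}{n-2}. \tag{CD}
$$
The introduction of [CP] prints this fraction upside down. Condition (CD) is the one used in its proof, in Lemma 2.1 and Theorem 4.5. The inverted version is false by [FS], for example when $d=3$, $n=4$, $\alpha=1$.

Catino, Monticelli and Roncoroni [CMR] proved the Theorem in $\mathbb R^d$ for $d<n<4$, and for larger $n$ under a pointwise bound at infinity. Recent work on unweighted equations covers convex cones in a restricted range of exponents [CDGL], and smooth complete manifolds with nonnegative Ricci curvature [HSW].

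### What is new

Most of the work in [CP] goes into controlling $u$ at infinity. That proof uses a differential inequality for fractional powers of a $P$-function and a family of integral growth estimates. It splits into three cases according to $n$, with a long absorption argument for $n=5$. It also imports the asymptotics at the origin from [DEL, Proposition 8.2].

Here one reflection argument (Lemma 1) replaces all the analysis at infinity, and there are no cases according to the size of $n$. Sections 2–5 prove the theorems of [CP] in full, with no restriction on $n$. They quote only standard elliptic theory, Bochner's formula and, for cones, Lichnerowicz's eigenvalue bound. No result of [CP], [DEL], [CMR] or [CGS] is used.

Section 6 is needed only to pass from (CD) to (FS). It gives a short proof of the spherical inequality of [DEL]. To my knowledge, the Theorem was not previously known for all $n$.

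The individual tools are classical. The passage to a cylinder, and the inversion symmetry of *finite-energy* solutions, appear in [CW]. Lemma 1 combines moving planes [GNN], in the "symmetric or never stopping" form of [LZ], with the usual test for stable solutions (see [F]). Section 5 is Obata's argument [O], with the $P$-function of [CP] and the decomposition of [DEL, Lemma 5.1]. Both identities are derived below.

## 2. The equation on the cylinder

Give $A$ the round metric multiplied by $\alpha^2$, so that its Ricci curvature is $(d-2)/\alpha^2$. From now on $\nabla$, $\operatorname{div}$ and $\Delta$ refer to this metric. A subscript $Z$ denotes the corresponding operator on $Z=\mathbb R\times\overline A$; thus $\Delta_Z=\partial_t^2+\Delta$. Define $w$ on $Z$ by
$$
u(x)=\big(\alpha^2m(m+1)\big)^{m/2}e^{-mt}\,w(t,\omega),\qquad t=\alpha\log|x|,\quad \omega=x/|x|.
$$
Since $2a+2+2\alpha m=d=p(b+\alpha m)$, our hypotheses give
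$$
\Delta_Zw=g(w):=m^2w-m(m+1)w^{p-1},\qquad \partial_\nu w=0,\qquad \int_{\{t<0\}}w^p<\infty. \tag{2}
$$
We use three standard facts.

**(R) Regularity.** *The function $w$ is smooth and positive on $Z$, and $w\to0$ uniformly as $t\to-\infty$.*

Indeed, $H^1\subset L^p$ on bounded slabs of $Z$, because $n\ge d$. Smoothness and positivity therefore follow from the Brezis–Kato argument [BK], Schauder theory and Hopf's lemma. On unit slabs tending to $-\infty$, the potential $w^{p-2}$ tends to $0$ in $L^{n/2}$. Testing (2) with $\eta(t)^2w^{p-1}$, where $\eta$ is a cutoff, then bounds $w$ in $L^{p^2/2}$ on these slabs. So the potential is bounded in $L^{np/4}$, and $np/4>d/2$. Moser's local estimate now bounds $\sup w$ by a constant times the $L^p$ norm of $w$ on a larger slab, which tends to $0$.

**(M) Maximum principle.** Let $I$ be an open interval, and let $z\in C^2(I\times\overline A)$ satisfy $\partial_\nu z=0$. At a minimum point of $z$ we have $\nabla_Zz=0$ and $\Delta_Zz\ge0$. The Neumann condition makes this true on $I\times\partial A$ as well.

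Consequently, if $\Delta_Zz\le\sigma^2z$ with $\sigma>0$, and $\liminf z\ge0$ at both ends of $I$, then $z\ge0$. By the strong maximum principle and Hopf's lemma, either $z\equiv0$ or $z>0$ on $I\times\overline A$.

**(C) Convexity.** If $\partial_\nu f=0$ on $\partial A$, then $\partial_\nu|\nabla f|^2=-2\,\mathrm{II}(\nabla f,\nabla f)\le0$ there. The first nonzero Neumann eigenvalue of $-\Delta$ satisfies
$$
\lambda_1\ge\frac{d-1}{\alpha^2}\ge n-1. \tag{3}
$$
The first inequality is explicit for the sphere and for arcs. For convex domains it is Lichnerowicz's bound [E, Theorem 4.3]. The second inequality is (FS), which follows from (CD) because $n\ge d$.

## 3. The reflection

**Lemma 1.** *There is $\mu\in\mathbb R$ such that $w(2\mu-t,\omega)=w(t,\omega)$ on $Z$.*

*Proof.* Choose $\delta>0$ so that $g$ is strictly increasing on $[0,\delta]$. Choose $T$ so that $w\le\delta$ for $t\le T$. Put
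$$
w_\mu(t,\omega)=w(2\mu-t,\omega),\qquad z_\mu=w_\mu-w\qquad(t\le\mu).
$$
Call $\mu$ *bad* if $z_\mu$ is negative somewhere.

*Bad values exist.* Otherwise $w_t(\mu,\cdot)=-\frac12\partial_tz_\mu(\mu,\cdot)\ge0$ for every $\mu$. Then $\Delta_Zw_t=g'(w)w_t\le m^2w_t$, and $w_t\not\equiv0$ by (R). So $h=w_t/w$ is positive by (M). It satisfies $\partial_\nu h=0$ and
$$
\operatorname{div}_Z(w^2\nabla_Zh)=w_t\big(wg'(w)-g(w)\big)=-n\,w^ph.
$$
Test this equation with $\zeta^n/h$, where $\zeta=(1-|t|/R)_+$:
$$
n\int_Zw^p\zeta^n=\int_Zw^2\Big(n\zeta^{n-1}\zeta'\,\frac{h_t}h-\zeta^n\frac{|\nabla_Zh|^2}{h^2}\Big)\le\frac{n^2}4\int_Zw^2\zeta^{n-2}\zeta'^2 .
$$
Since $2/p=(n-2)/n$, Hölder's inequality gives
$$
\int_Zw^p\zeta^n\le C\int_Z|\zeta'|^n=C'R^{1-n}.
$$
Letting $R\to\infty$ gives $w\equiv0$, a contradiction.

*The infimum of the bad values gives the symmetry.* Let $\mu$ be bad. We have $z_\mu=0$ at $t=\mu$, and $z_\mu>-w\to0$ as $t\to-\infty$. Hence $z_\mu$ attains a negative minimum at some point $\xi_\mu$. At that point
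$$
\nabla_Zz_\mu=0,\qquad 0<w_\mu<w,\qquad g(w_\mu)-g(w)=\Delta_Zz_\mu\ge0 .
$$
This forces $w(\xi_\mu)>\delta$, so $\xi_\mu\in(T,\mu)\times\overline A$. In particular, every bad value exceeds $T$.

Now let $\mu$ be the infimum of the bad values. By continuity $z_\mu\ge0$, and hence $\Delta_Zz_\mu\le m^2z_\mu$. Take bad values $\mu_j\to\mu$. The points $\xi_{\mu_j}$ accumulate at a point of $[T,\mu]\times\overline A$ where
$$
z_\mu=\partial_tz_\mu=0. \tag{4}
$$
Suppose $z_\mu\not\equiv0$. Then $z_\mu>0$ for $t<\mu$, by (M). Applying (M) again gives $z_\mu\ge\varepsilon\sinh\big(m(\mu-t)\big)$ on $[\mu-1,\mu]\times\overline A$ for some $\varepsilon>0$. Thus $\partial_tz_\mu<0$ at $t=\mu$, and (4) holds nowhere. Therefore $z_\mu\equiv0$. ∎

## 4. The expansion at the origin

Write $O_j(e^{\sigma t})$ for a function whose derivatives on $Z$ of orders $0,\dots,j$ are $O(e^{\sigma t})$.

**Lemma 2.** *There is $c>0$ such that $w=ce^{mt}+O_2(e^{(m+1)t})$ as $t\to-\infty$.*

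*Proof.* Since $(p-1)m=m+2$, we can fix $\gamma\in(0,m)$ with $\beta:=(p-1)\gamma>m+1$. For very negative $t$, (R) gives $\gamma^2w\le\Delta_Zw\le m^2w$. By (M),
$$
C^{-1}e^{mt}\le w\le Ce^{\gamma t}\qquad(t\le0). \tag{5}
$$
Let $\chi(t)$ be smooth, equal to $1$ for $t\le-1$ and to $0$ for $t\ge0$. Then $f=(m^2-\Delta_Z)(\chi w)$ is $O(e^{\beta t})$ and vanishes for $t\ge0$. Expanding the bounded function $\chi w$ in Neumann eigenfunctions of $A$ gives
$$
(\chi w)(t)=\int_{-\infty}^0(2\Lambda)^{-1}e^{-|t-s|\Lambda}f(s)\,ds\quad\text{in }L^2(A),\qquad \Lambda=\sqrt{m^2-\Delta}.
$$
On constants $\Lambda=m$, so the mean of $w(t,\cdot)$ is $ce^{mt}+O(e^{\beta t})$. By (5), $c>0$. On functions of mean zero, (3) gives $\Lambda\ge\sqrt{m^2+n-1}=m+1$. So the rest of $w(t,\cdot)$ has $L^2$ norm at most
$$
C\int_{-\infty}^0e^{(m+1)(t-s)}e^{\beta s}\,ds=O(e^{(m+1)t}).
$$

Thus $\rho=w-ce^{mt}$ is $O(e^{(m+1)t})$ in $L^2(A)$. It solves $(m^2-\Delta_Z)\rho=m(m+1)w^{p-1}=O(e^{\beta t})$ with $\partial_\nu\rho=0$. Local $W^{2,q}$ estimates with $q>d$ give $\rho=O_1(e^{(m+1)t})$. Then $w^{p-1}=O_1(e^{(m+2)t})$, and Schauder estimates finish the proof. ∎

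## 5. Proof of the Theorem under (CD)

Put $r=e^t=|x|^\alpha$ and $v=r\,w^{-1/m}$, so that $u=(\alpha^2m(m+1))^{m/2}v^{-m}$. Set
$$
L=\partial_r^2+\frac{n-1}r\partial_r+\frac{\Delta}{r^2},\qquad D=\Big(\partial_r,\frac{\nabla}r\Big),\qquad P=\frac{1+|Dv|^2}{2v}.
$$
Equation (2) reads $L(v^{-m})=-m(m+1)v^{-m-2}$, which is equivalent to $Lv=nP$. We study the flux
$$
F(r)=r^{n-1}\int_Av^{2-n}P_r=\int_Aw^2P_t .
$$

**Step 1: $F$ tends to zero at both ends.** Lemma 2 gives $v=c_0+O_2(r)$ as $r\to0$, with $c_0>0$. Lemma 1 says that $v(r,\omega)=e^{-2\mu}r^2\,v(e^{2\mu}/r,\omega)$. Hence $v=c_\infty r^2+O_2(r)$ as $r\to\infty$, with $c_\infty>0$.

Since $|Dv|^2=r^{-2}|\nabla_Zv|^2$, these expansions show that $P$ and $P_t$ are bounded on $Z$. As $w\to0$ at both ends, so does $F$.

**Step 2: $F$ is nondecreasing.** Let
$$
k=\tfrac12L|Dv|^2-Dv\cdot DLv-\tfrac1n(Lv)^2 .
$$
Apply $L$ to $vP=\frac12(1+|Dv|^2)$ and use $Lv=nP$. This gives $k=vLP-(n-2)Dv\cdot DP$, that is,
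$$
r^{n-1}v^{1-n}k=\partial_r\big(r^{n-1}v^{2-n}P_r\big)+r^{n-3}\operatorname{div}\big(v^{2-n}\nabla P\big).
$$
On $\partial A$ we have $\partial_\nu v=\partial_\nu v_r=0$, so $\partial_\nu P\le0$ by (C). Integrating over $A$, we get
$$
F'(r)\ge r^{n-1}\int_Av^{1-n}k. \tag{6}
$$
Direct differentiation, with Bochner's formula on $A$ in the second line, gives
$$
\begin{aligned}
\tfrac12L(v_r^2)-v_r(Lv)_r&=v_{rr}^2+\frac{|\nabla v_r|^2+(n-1)v_r^2}{r^2}+\frac{2v_r\Delta v}{r^3},\\
\tfrac12L\frac{|\nabla v|^2}{r^2}-\frac{\nabla v\cdot\nabla Lv}{r^2}&=\frac{|\nabla v_r|^2}{r^2}-\frac{4\nabla v\cdot\nabla v_r}{r^3}+\frac{|\nabla^2v|^2+\big(\frac{d-2}{\alpha^2}+4-n\big)|\nabla v|^2}{r^4}.
\end{aligned}
$$
Add these, subtract $\frac1n(Lv)^2$ and complete the squares:
$$
k=\frac{n-1}n\Big(v_{rr}-\frac{v_r}r-\frac{\Delta v}{(n-1)r^2}\Big)^2+\frac2{r^2}\Big|\nabla v_r-\frac{\nabla v}r\Big|^2+\frac K{r^4}, \tag{7}
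$$
where $K=|\nabla^2v|^2-\frac{(\Delta v)^2}{n-1}+\big(\frac{d-2}{\alpha^2}-(n-2)\big)|\nabla v|^2$. Since $(\Delta v)^2\le(d-1)|\nabla^2v|^2$,
$$
K\ge\frac{n-d}{n-1}|\nabla^2v|^2+\Big(\frac{d-2}{\alpha^2}-(n-2)\Big)|\nabla v|^2. \tag{8}
$$
Under (CD) both coefficients in (8) are nonnegative, and at least one is positive unless $a=b=0$. Moreover, $\nabla^2v\equiv0$ on $A$ implies $\nabla v\equiv0$, by the Neumann condition. So for each $r$:
$$
\int_Av^{1-n}K\ge0,\quad\text{and equality forces }\nabla v\equiv0\text{ unless }a=b=0. \tag{9}
$$
By (6), (7) and (9), $F'\ge0$.

**Step 3: conclusion.** Steps 1 and 2 give $F\equiv0$. Hence $\int_Av^{1-n}k=0$ for every $r$.

If $(a,b)\ne(0,0)$, then (7) and (9) give $\nabla v=0$ and $v_{rr}=v_r/r$. Thus $v=c_1+\frac\lambda2r^2$ for constants $c_1,\lambda$.

If $a=b=0$, then $L$ and $D$ are the Euclidean Laplacian and gradient, and $k=|D^2v-P\,\mathrm{Id}|^2$. So $D^2v=P\,\mathrm{Id}$. This forces $P$ to be constant, since $\partial_jP=\partial_jv_{ii}=\partial_iv_{ij}=0$ for $i\ne j$. Thus $v=c_1+\frac\lambda2|x-x_0|^2$. The Neumann condition gives $x_0\cdot\nu=0$ for every normal $\nu$ of $\partial\Sigma$. As $\overline\Sigma$ is the intersection of the half-spaces $\{x\cdot\nu\le0\}$, we get $\mathbb Rx_0\subset\overline\Sigma$.

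In both cases $\lambda=Lv/n=P>0$, and $2vP=1+|Dv|^2$ gives $c_1=1/(2\lambda)$. This is the stated formula for $u$. ∎

This completes the proof of Theorems 1.1 and 1.2 of [CP], for every $n$.

## 6. Extension from (CD) to (FS)

Everything above holds under (FS), except for the proof of (9). The two conditions coincide when $n=d$. It therefore remains to prove (9) under (FS) when $n>d$.

**Lemma 3.** *Let $N>0$, and let $v>0$ be smooth and nonconstant on $\overline A$ with $\partial_\nu v=0$. Then*
$$
\int_Av^{-N}|\nabla^2v|^2>\frac1{\alpha^2}\int_Av^{-N}|\nabla v|^2 .
$$

*Proof.* For symmetric 2-tensors put $Q(X,X')=2\langle X,X'\rangle+\operatorname{tr}X\operatorname{tr}X'$ and $Q(X)=Q(X,X)$. Since $(\operatorname{tr}X)^2\le(d-1)|X|^2$,
$$
\frac{(\operatorname{tr}X)^2}{d-1}\le\frac{Q(X)}{d+1}\le|X|^2. \tag{10}
$$
Let $Y=\nabla v\otimes\nabla v/v$, so that $Q(Y)=3|Y|^2$. Integrating $\operatorname{div}(v^{-N-1}|\nabla v|^2\nabla v)$ over $A$ gives
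$$
\int_Av^{-N}Q(\nabla^2v,Y)=(N+1)\int_Av^{-N}|Y|^2 .
$$
Let $\psi=\int_1^vs^{-N/2}\,ds$. Then $\partial_\nu\psi=0$ and $\nabla^2\psi=v^{-N/2}\big(\nabla^2v-\frac N2Y\big)$. Therefore
$$
\int_AQ(\nabla^2\psi)=\int_Av^{-N}Q(\nabla^2v)-\frac{N(N+4)}4\int_Av^{-N}|Y|^2<\int_Av^{-N}Q(\nabla^2v).
$$
Apply (10) to both sides, and then use (3):
$$
\int_Av^{-N}|\nabla^2v|^2>\frac1{d-1}\int_A(\Delta\psi)^2\ge\frac{\lambda_1}{d-1}\int_A|\nabla\psi|^2\ge\frac1{\alpha^2}\int_Av^{-N}|\nabla v|^2 .\qquad∎
$$

Take $N=n-1$ and insert Lemma 3 into (8). Note that $(n-d)+(d-2)(n-1)=(d-1)(n-2)$. If $v(r,\cdot)$ is nonconstant, we obtain
$$
\int_Av^{1-n}K>(n-2)\Big(\frac{d-1}{(n-1)\alpha^2}-1\Big)\int_Av^{1-n}|\nabla v|^2\ge0 .
$$
This is the inequality of [DEL, Lemmas 5.2 and 5.3] in the form we need. It proves (9), and hence the Theorem. ∎

**Remark.** Lemma 1 and (5) use neither (FS) nor convexity. With local gradient estimates they give $w=O_1(e^{-\gamma|t|})$, so $w\in H^1(Z)\cap L^p(Z)$. Thus every positive solution of (1) in $\mathcal D^{a,b}_{\rm loc}$ has finite energy. This holds in the symmetry-breaking range too, and in any cone spanned by a smooth domain.
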